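\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SJRE}{\texttt{SJR-E}\xspace}
\newcommand{\AJRE}{\texttt{AJR-E}\xspace}
\newcommand{\SJRB}{\texttt{SJRB-E}\xspace}
\newcommand{\AJRB}{\texttt{AJRB-E}\xspace}
\newcommand{\vcmember}{\texttt{VertexCoverMember}\xspace}
\newcommand{\sat}{\ensuremath{\neg\forall\exists}\texttt{3SAT}\xspace}
\newcommand{\ThetaTwo}{\Theta_2^p}
\newcommand{\SigmaTwo}{\Sigma_2^p}

\title{A Short Proof of the Complexity of\\ Strong and Average Justified Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

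\begin{document}
\maketitle

\begin{abstract}
Consider an approval-based election in which $n$ voters choose a committee of $k$ candidates. Strong justified representation (SJR) asks that every member of an $\ell$-cohesive group approve at least $\ell$ winners. Average justified representation (AJR) asks for this only on average over the group. Ai and Tao recently proved that deciding whether such a committee exists is $\ThetaTwo$-complete for SJR and $\SigmaTwo$-complete for AJR. We give a short proof of both results. The two hardness reductions start from the same problems as theirs and share one small gadget, in which the most cohesive groups correspond to the cliques of a graph and each such group lacks exactly one unit of satisfaction. The proof also shows that both problems remain complete when $n=2k$.
\end{abstract}

\section{Introduction}

In an \emph{approval-based multiwinner election}, each of $n$ voters names the candidates she approves, and $k$ candidates are elected. Proportionality suggests that every $n/k$ voters should control one seat; the number $n/k$ is the \emph{Hare quota}. Aziz et al.~\cite{ABC17} formalized this through \emph{$\ell$-cohesive groups}, which are sets of at least $\ell n/k$ voters with at least $\ell$ approved candidates in common. A committee satisfies \emph{Strong Justified Representation} (SJR) if every member of such a group approves at least $\ell$ winners. It satisfies \emph{Average Justified Representation} (AJR) if the members of every such group approve at least $\ell$ winners on average.

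Neither axiom can always be met. Take $k=3$ and six voters with ballots
\[
\{a\},\ \{a,b\},\ \{b\},\qquad \{c\},\ \{c,d\},\ \{d\}.
\]
The quota is $2$, so the two supporters of each candidate form a $1$-cohesive group. If that candidate loses, their average satisfaction is at most $1/2$. Thus even AJR calls for all four candidates, and there are only three seats.

Ai and Tao~\cite{AT26} determined how hard it is to recognize the elections in which the axioms can be met: the problem is $\SigmaTwo$-complete for AJR and $\ThetaTwo$-complete for SJR. \textbf{The purpose of this paper is to give a simpler proof of their theorem.}

\subsection{Our Results}

We prove the result for AJR in Sect.~\ref{sec:AJR} and the result for SJR in Sect.~\ref{sec:SJR}. Both are obtained in a slightly stronger form: the quota in our hard instances is $2$, whereas in~\cite{AT26} it grows with the input. The only external results we use are the hardness of the two problems from which Ai and Tao also reduce.

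The main tool is a \emph{clique test} (Sect.~\ref{sec:test}), an election whose analysis is one chain of inequalities. It has one group that is short by one unit of satisfaction for each $t$-clique of a given graph. For AJR, we apply the test to the textbook graph of a 3-CNF formula, and the committee has to hit every clique. For SJR, we place several tests side by side, so that together they use up as many seats as the independence number of a graph.

The clique test replaces the set system, the clause and balancing voters, and the formula-encoded clique certificates of~\cite{AT26}. A single lemma, built on the three-voter pattern in the example above, replaces the four reductions that they use to return to ordinary elections (Sect.~\ref{sec:removal}). Membership in $\ThetaTwo$ is shown directly, without an auxiliary complexity class (Sect.~\ref{sec:member}).

\subsection{Related Work}

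\paragraph{Related work in SJR and AJR.}
Brill et al.~\cite{BIMP25} introduced SJR under the name \emph{individual representation}, defined it by one demand for each voter, and proved that the existence problem is NP-hard. Average satisfaction of cohesive groups was studied by S\'anchez-Fern\'andez et al.~\cite{SEL17}. Janeczko and Faliszewski~\cite{JF22}, who call AJR \emph{perfect proportionality degree}, proved that its existence problem is NP-hard and lies in $\SigmaTwo$. The exact classification is due to Ai and Tao~\cite{AT26}, whose proof is the only earlier one we know. For the weaker axioms in this family, see~\cite{LS23}.

\paragraph{On the techniques.}
We keep three ideas of Ai and Tao. The first is to give voters \emph{base satisfactions} and later replace these by forced candidates; our three-voter pattern is a quota-$2$ version of their gadget for adjusting the quota. The second is to let the committee encode a truth assignment and supply the missing satisfaction of the groups that contradict it. The third is to make a vertex cover and an independent set compete for the same seats.

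The clique test adapts the vertex--edge non-incidence construction from Johnson's proof that finding a balanced biclique is NP-hard~\cite{Joh87}. The set system of~\cite{AT26} can be seen as the same construction for the complete multipartite graph $K_{2,\dots,2}$, with every edge doubled. Applying it to Karp's graph of the formula~\cite{Kar72} instead is what makes separate clause voters unnecessary. The membership proof is the standard census argument (see, e.g.,~\cite{Hem89}), a form of which also appears in~\cite[Sect.~2.2]{AT26}.

\section{Preliminaries}

\begin{definition}[Election]
An \emph{election} $(N,C,\mathcal A,k)$ consists of a set $N$ of $n$ voters, a set $C$ of candidates, ballots $\mathcal A=(A_i)_{i\in N}$ with $A_i\subseteq C$, and an integer $1\le k\le |C|$. A \emph{committee} is a set $W\subseteq C$ of size $k$. The \emph{satisfaction} of voter $i$ is $|A_i\cap W|$.
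\end{definition}

\begin{definition}[Cohesive Group]
For a positive integer $\ell$, a group $N'\subseteq N$ is \emph{$\ell$-cohesive} if $|N'|\ge \ell n/k$ and $|\bigcap_{i\in N'}A_i|\ge\ell$. The elements of this intersection are the \emph{common candidates} of $N'$.
\end{definition}

\begin{definition}[SJR and AJR]
A committee satisfies \emph{SJR} (respectively, \emph{AJR}) if, for every $\ell$, the minimum (respectively, average) satisfaction in every $\ell$-cohesive group is at least $\ell$. The problems \SJRE and \AJRE ask whether a given election has such a committee.
\end{definition}

Clearly SJR implies AJR. Our reductions pass through the following variant, in which the quota is fixed at $2$ and voters start with some satisfaction.

\begin{definition}[Base Election]\label{def:base}
A \emph{base election} $(N,C,\mathcal A,b,s)$ has voters, candidates and ballots as above, a number of seats $0\le b\le|C|$, and \emph{base satisfactions} $s:N\to\mathbb Z_{\ge0}$, written in unary. A committee is a set $W\subseteq C$ of size $b$, and voter $i$ has satisfaction $s(i)+|A_i\cap W|$. A group is $\ell$-cohesive if it has at least $2\ell$ members and at least $\ell$ common candidates. SJR and AJR are defined as before in these terms, and the existence problems are called \SJRB and \AJRB.
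\end{definition}

\subsection{Complexity Basics}

The class $\SigmaTwo$ consists of the problems of the form $\exists u\,\forall w\,R(\text{input},u,w)$, where $u,w$ have polynomial length and $R$ is decidable in polynomial time. The class $\ThetaTwo$ consists of the problems decidable in polynomial time with logarithmically many queries to an NP oracle. All reductions are polynomial-time many-one reductions. We use two known results.

\begin{itemize}
\item \sat is $\SigmaTwo$-complete~\cite{Sto76,Wra76}. The input is a 3-CNF formula $\varphi(\mathbf x,\mathbf y)$, and the question is whether $\exists\mathbf x\,\forall\mathbf y\,\neg\varphi(\mathbf x,\mathbf y)$.
\item \vcmember is $\ThetaTwo$-complete~\cite{HSV05}. The input is a simple graph $G$ with a vertex $v$, and the question is whether $v$ lies in some vertex cover of $G$ of minimum size.
\end{itemize}

\section{Complexity Result for AJR}\label{sec:AJR}

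\begin{theorem}\label{thm:AJR}
\AJRE is $\SigmaTwo$-complete, even for elections with $n=2k$.
\end{theorem}

Membership follows from the definition: we ask whether there is a committee $W$ such that every pair $(\ell,N')$ passes a polynomial-time check. For hardness, we introduce the gadget in Sect.~\ref{sec:test}, reduce \sat to \AJRB in Sect.~\ref{sec:sat}, and reduce \AJRB to \AJRE in Sect.~\ref{sec:removal}.

\subsection{A Clique Test}\label{sec:test}

Let $G=(V,E)$ be a simple graph, let $1\le t\le|V|$, and put $L=|V|^2$. Add isolated vertices to $G$ until its vertex set $U$ has exactly $L+t$ elements. This does not affect whether $G$ has a $t$-clique, and for $t\ge2$ it creates no new $t$-cliques. The \emph{clique test} $T(G,t)$ has candidate set $U$ and two kinds of voters.
\begin{itemize}
\item Each edge $e\in E$ is an \emph{edge voter}, who approves all of $U$ except the two endpoints of $e$.
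\item A set $F$ of $2L-\binom t2>0$ \emph{fillers} approve all of $U$.
\end{itemize}
One filler, the \emph{sentinel}, has base satisfaction $L-1$. Every other voter has base satisfaction $L$. Cohesiveness is understood as in Definition~\ref{def:base}. For $K\subseteq U$, let $E(K)$ be the set of edges with both endpoints in $K$.

\begin{lemma}\label{lem:test}
In $T(G,t)$, no group is $\ell$-cohesive for $\ell>L$. The $L$-cohesive groups are exactly the sets $N_K=F\cup E(K)$, where $K$ is a $t$-clique. Each of them has $2L$ members.
\end{lemma}

\begin{proof}
Let $N'$ be $\ell$-cohesive with $\ell\ge L$. Choose $L$ of its common candidates, and let $K$ consist of the other $t$ elements of $U$. Every edge voter in $N'$ has both endpoints in $K$, so $N'\subseteq F\cup E(K)$ and
\[
2L\;\le\;2\ell\;\le\;|N'|\;\le\;2L-\binom t2+|E(K)|\;\le\;2L .
\]
Equality holds throughout. Hence $\ell=L$, the set $K$ is a clique, and $N'=N_K$. Conversely, if $K$ is a $t$-clique, then $N_K$ has $2L$ members, and they all approve the $L$ candidates in $U\setminus K$.
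\end{proof}

The base satisfactions already meet every requirement with $\ell<L$. What remains is one requirement for each $t$-clique $K$, and $N_K$ misses it by the single unit that the sentinel lacks.

\subsection{Reduction from \sat to \AJRB}\label{sec:sat}

\begin{lemma}\label{lem:AJR}
\sat reduces to \AJRB.
\end{lemma}

\paragraph{The construction.}
Let $\varphi(\mathbf x,\mathbf y)$ have existential variables $x_1,\dots,x_r$ and $m$ nonempty clauses. By repeating a clause, we may assume $m\ge2$. Let $G=(V,E)$ be Karp's graph of $\varphi$. Its vertices are the occurrences of literals in $\varphi$, and two occurrences are adjacent if they lie in different clauses and are not negations of each other.

Take the clique test $T(G,m)$ and extend it as follows.
\begin{itemize}
\item For each $j\le r$, add two \emph{literal candidates} $x_j$ and $\neg x_j$. Add two \emph{selectors}, who are voters with ballot $\{x_j,\neg x_j\}$ and base satisfaction $0$.
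\item An edge voter also approves a literal candidate $z$ whenever one of her endpoints is an occurrence of the negation of $z$.
\end{itemize}
There are $b=r$ seats. The construction takes polynomial time.

\paragraph{High-level intuitions.}
The selectors make the committee a truth assignment to $\mathbf x$. An $m$-clique is a way of satisfying $\varphi$, and its group receives the missing unit exactly when the clique contradicts that assignment.

\paragraph{A working example.}
For $\varphi=(x\vee y)\wedge(x\vee\neg y)$, the graph has four vertices and three edges, so $L=16$. Each $16$-cohesive group consists of the $31$ fillers and one edge voter. It has total base satisfaction $511$ and needs $512$. Every edge contains an occurrence of $x$, so every edge voter approves $\neg x$. The committee $\{\neg x\}$ therefore satisfies AJR, while $\{x\}$ does not. Correspondingly, $\varphi$ is unsatisfiable exactly when $x$ is false.

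\begin{proof}[Proof of Lemma~\ref{lem:AJR}]
The two selectors for $x_j$ form a $1$-cohesive group, so an AJR committee contains $x_j$ or $\neg x_j$. As there are $r$ seats, it consists of exactly one literal candidate for each $j$. Fix any committee $W$ of this form, and view it as the assignment to $\mathbf x$ that makes its members true. It suffices to show that $W$ violates AJR if and only if $\varphi(W,\mathbf y)$ is satisfiable.

Let $N'$ be an $\ell$-cohesive group. There are three cases.
\begin{enumerate}
\item \emph{$N'$ contains a selector, say for $x_j$.} Its common candidates lie in $\{x_j,\neg x_j\}$. Only the two selectors approve both, because no edge joins complementary literals. Hence $\ell=1$. Every voter has satisfaction at least $1$, as $L-1\ge1$, so the requirement is met.
\item \emph{$N'$ consists of edge voters.} Then $\ell\le|E|\le L$, and the base satisfactions meet the requirement.
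\item \emph{$N'$ contains a filler and no selector.} Its common candidates lie in $U$, so it is $\ell$-cohesive in $T(G,m)$. By Lemma~\ref{lem:test}, either $\ell<L$ and the base satisfactions meet the requirement, or $\ell=L$ and $N'=N_K$ for an $m$-clique $K$.
\end{enumerate}
So only the groups $N_K$ matter, and all of them are still $L$-cohesive. Fillers approve no member of $W$, so the total satisfaction of $N_K$ is
\[
L\,|N_K|-1+\sum_{e\in E(K)}|A_e\cap W| .
\]
Thus $N_K$ violates AJR exactly when no edge of $K$ approves a member of $W$. Since $m\ge2$, every vertex of $K$ lies on an edge of $K$. The condition therefore says that $K$ contains no occurrence of a literal that $W$ makes false.

Such an $m$-clique exists if and only if $\varphi(W,\mathbf y)$ is satisfiable. Indeed, given a satisfying $\mathbf y$, we obtain one by choosing a true literal from each clause. Conversely, such a clique contains one literal from each clause. Its $\mathbf x$-literals are true under $W$, and its $\mathbf y$-literals can all be made true because no two are complementary.
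\end{proof}

\subsection{Reduction from \AJRB to \AJRE}\label{sec:removal}

The same transformation works for both axioms.

\begin{lemma}\label{lem:removal}
From a base election $B=(N,C,\mathcal A,b,s)$, one can construct in polynomial time an election $\mathbb E$ with quota $2$ and a set $D$ of new candidates such that the following holds for both SJR and AJR. The committees satisfying the axiom in $\mathbb E$ are exactly the sets $W\cup D$, where $W$ is a committee satisfying it in $B$.
\end{lemma}

\begin{proof}
Let $g=|N|+\sum_{i\in N}s(i)$. Add $g$ disjoint copies of the following pattern: two new candidates $d,d'$ and three new voters with ballots
\[
\{d\},\qquad\{d,d'\},\qquad\{d'\}.
\]
Let $D$ be the set of the $2g$ new candidates. Let each old voter $i$ also approve $s(i)$ members of $D$, with no member of $D$ given to two old voters. Set $k=b+2g$. So far there are $|N|+3g\le4g\le2k$ voters. Add voters with empty ballots until there are exactly $2k$, so that the quota is $2$.

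The two new voters who approve a given $d\in D$ form a $1$-cohesive group. If $d$ is not elected, their average satisfaction is at most $1/2$. Hence every AJR committee of $\mathbb E$, and so every SJR committee, has the form $W\cup D$ with $W\subseteq C$ and $|W|=b$.

Fix any committee of this form. It gives each old voter $i$ satisfaction $s(i)+|A_i\cap W|$, just as $W$ does in $B$. Also, every $\ell$-cohesive group of $B$ is $\ell$-cohesive in $\mathbb E$. Conversely, let $N'$ be $\ell$-cohesive in $\mathbb E$. If some $d\in D$ is a common candidate of $N'$, then $|N'|\le3$, so $\ell=1$ and the winner $d$ satisfies every member. Otherwise all common candidates of $N'$ lie in $C$, so $N'$ consists of old voters and is $\ell$-cohesive in $B$. Therefore $W\cup D$ satisfies either axiom in $\mathbb E$ if and only if $W$ satisfies it in $B$.
\end{proof}

Lemmas~\ref{lem:AJR} and~\ref{lem:removal} complete the proof of Theorem~\ref{thm:AJR}.

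\section{Complexity Result for SJR}\label{sec:SJR}

\begin{theorem}\label{thm:SJR}
\SJRE is $\ThetaTwo$-complete, even for elections with $n=2k$.
\end{theorem}

We prove membership in Sect.~\ref{sec:member} and hardness in Sect.~\ref{sec:vc}.

\subsection{Membership in $\ThetaTwo$}\label{sec:member}

Call a pair $(i,\ell)$ a \emph{demand} if voter $i$ belongs to some $\ell$-cohesive group. Such a group \emph{witnesses} the demand and can be checked in polynomial time. There are at most $nk$ demands, and a committee $W$ satisfies SJR if and only if $|A_i\cap W|\ge\ell$ for every demand $(i,\ell)$.

Whether there are at least $p$ demands is an NP question: guess $p$ distinct pairs and a witness for each. Binary search thus finds the exact number $p^*$ of demands with $O(\log(nk))$ queries. We then ask one more NP question: are there $p^*$ distinct pairs $(i,\ell)$, a witness for each, and a committee $W$ with $|A_i\cap W|\ge\ell$ for all these pairs? Any $p^*$ distinct demands are all the demands, so the answer is yes exactly when an SJR committee exists. Hence \SJRE is in $\ThetaTwo$.

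\subsection{Reduction from \vcmember to \SJRB}\label{sec:vc}

\begin{lemma}\label{lem:SJR}
\vcmember reduces to \SJRB.
\end{lemma}

\paragraph{The construction.}
Given $G=(V,E)$ and $v\in V$, let $\overline G$ be the complement of $G$. The base election is the disjoint union of the following parts.
\begin{itemize}
\item For each $t=1,\dots,|V|$, a copy of the clique test $T(\overline G,t)$.
\item A \emph{cover part}, whose candidates are the vertices of $G-v$. For each edge of $G-v$, it has two voters with base satisfaction $0$ who approve exactly the endpoints of that edge.
\end{itemize}
There are $b=|V|-1$ seats. The construction takes polynomial time.

\paragraph{High-level ideas.}
Write $\alpha$ for the independence number and $\tau$ for the minimum size of a vertex cover. The tests use up $\alpha(G)$ seats and the cover part uses up $\tau(G-v)$. These fit into $|V|-1$ seats exactly when deleting $v$ lowers $\tau$.

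\paragraph{A working example.}
If $G$ is a path on three vertices, then $b=2$, and the tests for $t=1,2$ take both seats. If $v$ is the middle vertex, then $G-v$ has no edge and an SJR committee exists. If $v$ is an end vertex, the remaining edge needs a third seat and none exists.

\begin{proof}[Proof of Lemma~\ref{lem:SJR}]
Every cohesive group has a common candidate, so it lies within one part. We can therefore read off the requirements of SJR part by part.

Consider the test $T(\overline G,t)$. By Lemma~\ref{lem:test}, the base satisfactions meet every requirement, except that the sentinel needs one more unit if $\overline G$ has a $t$-clique, that is, if $t\le\alpha(G)$. She approves all candidates of her test. So the test requires one winner among its candidates if $t\le\alpha(G)$, and requires nothing otherwise.

In the cover part, no group is $\ell$-cohesive for $\ell\ge2$, since at most two voters approve any given pair of candidates. The two voters of each edge form a $1$-cohesive group. So this part requires exactly that its winners form a vertex cover of $G-v$.

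The smallest set of candidates meeting all these requirements has size $\alpha(G)+\tau(G-v)$, and adding candidates does no harm. Hence an SJR committee exists if and only if $\alpha(G)+\tau(G-v)\le|V|-1$. Since $\alpha(G)=|V|-\tau(G)$, this is equivalent to
\[
1+\tau(G-v)\le\tau(G).
\]
The left side is the least size of a vertex cover of $G$ that contains $v$. So the inequality holds if and only if $v$ lies in a minimum vertex cover.
\end{proof}

Lemmas~\ref{lem:SJR} and~\ref{lem:removal}, together with Sect.~\ref{sec:member}, prove Theorem~\ref{thm:SJR}.

\appendix
\section{Hardness of Committee Verification}

The same two lemmas also recover the verification results of~\cite[Appendix~B]{AT26}.

\begin{corollary}
For both SJR and AJR, deciding whether a given committee satisfies the axiom is coNP-complete, even when $n=2k$.
\end{corollary}

\begin{proof}
A violating pair $(\ell,N')$ certifies a negative answer. For hardness, take $T(G,t)$ with $b=0$ seats. By Lemma~\ref{lem:test}, the empty committee satisfies either axiom if and only if $G$ has no $t$-clique. By Lemma~\ref{lem:removal}, the same is true of the committee $D$ in the resulting election. Deciding whether a graph has a $t$-clique is NP-complete~\cite{Kar72}.
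\end{proof}

\end{document}
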